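\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\posb}{\sec^\perp>0}
\newcommand{\oddsum}{\#^m\,\C P^2\,\#^n\,\overline{\C P}{}^2}
\newcommand{\evensum}{\#^n(S^2\times S^2)}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{\sc Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Four-manifolds with positive biorthogonal curvature]{A short proof of the classification of four-manifolds with positive biorthogonal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

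\begin{document}

\begin{abstract}
We give a short proof of Bettiol's theorem that positive biorthogonal, Ricci and scalar curvature single out the same homeomorphism types of closed simply-connected $4$-manifolds. All metrics are constructed directly, and no surgery or gluing theorem for curvature is used.
\end{abstract}

\maketitle

\section{Introduction}

In dimension four, tangent planes come in orthogonal pairs $\sigma,\sigma^\perp$. This gives rise to a condition between $\sec>0$ and $\scal>0$, namely positivity of the \emph{biorthogonal curvature}
\begin{equation*}
\sec^\perp(\sigma)=\tfrac12\big(\sec(\sigma)+\sec(\sigma^\perp)\big).
\end{equation*}
This note gives a simpler proof of the following result of Bettiol~\cite{bettiol}, which includes the earlier theorem of Sha and Yang~\cite{sha-yang} that (ii) and (iii) are equivalent.

\begin{mainthm}
For a closed simply-connected topological $4$-manifold $M$ that can be smoothed, each of the statements below implies the other two:
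\begin{enumerate}[\rm (i)]
\item some smooth structure on $M$ carries a metric with $\posb$;
\item some smooth structure on $M$ carries a metric with $\Ric>0$;
\item some smooth structure on $M$ carries a metric with $\scal>0$.
\end{enumerate}
\end{mainthm}

Both (i) and (ii) imply (iii), since $\scal=\operatorname{tr}\Ric=4\sum_{j=2}^4\sec^\perp(e_1\wedge e_j)$ in any orthonormal basis. For the converses, as in \cite{bettiol,sha-yang}, classical topology reduces the problem to finding metrics on $S^4$, $\oddsum$ and $\evensum$. At this point the proof in \cite{bettiol} quotes three substantial results: Hoelzel's surgery theorem~\cite{hoelzel}; the existence of a metric with $\posb$ on $S^2\times S^2$~\cite{biorthogonal}, which rests on M\"uter's analysis of Cheeger deformations; and the theorem of Sha and Yang. We use none of them.

The first two are replaced by two observations. A single conformal factor, with a pole of order one, both opens a cylindrical end and spreads positivity of $\sec^\perp$ from one point to the whole manifold. So the summands need only have $\sec^\perp\geq0$, with strict inequality at one point. On $S^2\times S^2=(S^3\times S^2)/S^1$ this holds for a reason of linear algebra: at a generic point all flat planes share a line, so no two of them are orthogonal. The resulting proof that (iii) implies (i) takes little more than a page, and a reader who accepts \cite{sha-yang}, as \cite{bettiol} does, may stop there. So that no part of the Theorem is quoted, we also prove that (iii) implies (ii), using one explicit metric on a circle bundle over a punctured $3$-sphere.

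Several ingredients have a history. The conformal behavior of $\sec^\perp$ underlies Costa's modified Yamabe invariant~\cite{costa}. Conformal necks go back to Schoen and Yau~\cite{schoen-yau} for scalar curvature; see also Micallef and Wang~\cite{micallef-wang} for isotropic curvature. Quotient metrics like ours come from Cheeger~\cite{cheeger}, and the plan of conformally correcting a metric with $\sec\geq0$ is that of \cite{biorthogonal}. The closest construction on $S^2\times S^2$ is due to Chen and Zhang~\cite{chen-zhang}. They also regard it as a sphere bundle twisted with degree $2$ and then make a conformal change, but they use a connection metric with small fibers and compute the Hodge blocks of its curvature operator. The common line makes such computations unnecessary. Harder recent work gives stability of $\posb$ under surgery on circles~\cite{chen-zhang2}, and even $\sec>0$ on $S^2\times S^2$~\cite{brendle-hung}.

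Our metrics with $\Ric>0$ adapt the ansatz of Gibbons and Hawking~\cite{gibbons-hawking}, and the description of $\oddsum$ by a circle action is the one used by LeBrun~\cite{lebrun} when $n=0$. Anderson~\cite{anderson} used gravitational instantons to obtain $\Ric>0$, and Perelman~\cite{perelman} gave another construction on $\#^m\,\C P^2$. To the best of our recollection, a Gibbons--Hawking construction over $S^3$ also occurs in work of Bru\`e, Naber and Semola~\cite{bns}, and we claim no priority for that idea. What keeps our verification short is that the potential is a convex function of a harmonic function.

Section~\ref{sec:psc} recalls the topological input. Sections~\ref{sec:posb} and~\ref{sec:ric} prove that (iii) implies (i) and (ii), respectively. Manifolds are connected, and $\Delta=\operatorname{tr}\Hess$.

\section{\texorpdfstring{Homeomorphism types with $\scal>0$}{Homeomorphism types with positive scalar curvature}}\label{sec:psc}

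Let $M$ be a smooth closed simply-connected $4$-manifold. Among such manifolds, its intersection form $Q_M$ determines it up to homeomorphism, by Freedman~\cite{freedman}. This form is unimodular, and it is even exactly when $M$ is spin. An indefinite unimodular form is determined by its rank, signature and parity~\cite[Ch.~V]{serre}, while a definite $Q_M$ is diagonal, by Donaldson~\cite{donaldson}. Hence an odd $Q_M$ is a sum of copies of $(1)$ and $(-1)$. If $M$ is spin and has $\scal>0$, then its signature vanishes, by the theorems of Lichnerowicz and Atiyah--Singer~\cite[Ch.~IV]{lawson-book}, so $Q_M$ is a sum of hyperbolic planes. This gives the following well-known statement.

\begin{fact}\label{fact:psc}
Let $M^4$ be closed and simply-connected, with $\scal>0$. If $M$ is spin, it is homeomorphic to $\evensum$ for some $n\geq0$, the empty sum being $S^4$. Otherwise, it is homeomorphic to $\oddsum$ with $m+n\geq1$.
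\end{fact}

\section{\texorpdfstring{Connected sums with $\posb$}{Connected sums with positive biorthogonal curvature}}\label{sec:posb}

Let $u=e^\phi$ be a positive function on $(M^4,g)$. If $X,Y$ is a $g$-orthonormal basis of $\sigma$, the usual formula for a conformal change \cite[1.159]{besse} reads
\begin{equation*}
u^2\sec_{u^2g}(\sigma)=\sec_g(\sigma)-\Hess\phi(X,X)-\Hess\phi(Y,Y)+(X\phi)^2+(Y\phi)^2-|d\phi|^2.
\end{equation*}
Averaging over $\sigma$ and $\sigma^\perp$, and using $\Delta\phi+|d\phi|^2=\Delta u/u$, we get the known law (cf.~\cite{costa,chen-zhang})
\begin{equation}\label{eq:conformal}
u^3\sec^\perp_{u^2g}(\sigma)=u\sec_g^\perp(\sigma)-\tfrac12\Delta u.
\end{equation}
For example, $u=1/r$ on $\R^4\setminus\{0\}$ has $\Delta u=-r^{-3}$, so the unit cylinder $\R\times S^3$ has $\sec^\perp\equiv\frac12$. We also need a standard barrier function.

\begin{lemma}\label{lem:barrier}
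If $B$ is an open ball in a closed manifold $(M^4,g)$, there is a smooth function $v$ on $M$ such that $2\Hess v+(\Delta v)g$ is negative definite on $M\setminus B$. In particular, taking traces, $\Delta v<0$ on $M\setminus B$.
\end{lemma}

\begin{proof}
Compose a Morse function with a diffeomorphism to obtain a function $\tau$ whose finitely many critical points lie in $B$. For $v=-e^{\mu\tau}$,
\begin{equation*}
2\Hess v+(\Delta v)g=-\mu e^{\mu\tau}\big(\mu\,(2\,d\tau^2+|d\tau|^2g)+2\Hess\tau+(\Delta\tau)g\big),
\end{equation*}
which is negative definite on the compact set $M\setminus B$ when $\mu$ is large.
\end{proof}

We call $\sec^\perp$ \emph{quasi-positive} if it is nonnegative everywhere and positive on all planes at some point.

\begin{proposition}\label{prop:sum}
If $\sec^\perp$ is quasi-positive on the closed Riemannian $4$-manifolds $M_1$ and $M_2$, then $M_1\#M_2$ carries a metric with $\posb$.
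\end{proposition}

\begin{proof}
Let $(M,g)$ be either summand. Choose a ball $B$, centered at a point $p$, on which $\sec^\perp\geq c>0$, and let $v$ be as in Lemma~\ref{lem:barrier}. Let $r$ be the distance to $p$. Choose a smooth function $w\geq0$ on $M\setminus\{p\}$ that equals $1/r$ near $p$ and vanishes outside a compact subset of $B$. For a large constant $A$, set
\begin{equation*}
u=A+v+w>0.
\end{equation*}
Outside $B$, the right side of \eqref{eq:conformal} is positive because $\Delta u=\Delta v<0$. Near $p$ we have $\Delta r=3/r+O(r)$, hence $\Delta w=-r^{-3}+O(r^{-1})$. So $\Delta u$, which does not depend on $A$, is bounded above on $B\setminus\{p\}$, and $cu-\frac12\Delta u>0$ there once $A$ is large. Fix such an $A$. Then $u^2g$ has $\posb$ on $M\setminus\{p\}$.

In polar normal coordinates at $p$, we have $g=dr^2+r^2\gamma_r$, where the metrics $\gamma_r$ on $S^3$ depend smoothly on $r\geq0$ and $\gamma_0$ is the unit round metric. With $r=e^{-t}$,
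\begin{equation*}
u^2g=\big(1+r(A+v)\big)^2\,(dt^2+\gamma_r).
\end{equation*}
Since $\partial_t=-r\partial_r$, this differs from $g_{\rm cyl}=dt^2+\gamma_0$ by $O(e^{-t})$ in the $C^2$-norm of $g_{\rm cyl}$. Fix a smooth function $\zeta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. On $\{t\geq T\}$, replace $u^2g$ by
\begin{equation*}
g_{\rm cyl}+\zeta(t-T)\,(u^2g-g_{\rm cyl}).
\end{equation*}
This metric has $\sec^\perp=\frac12+O(e^{-T})>0$ for large $T$, and is the unit cylinder for $t\geq T+1$. Truncate the cylinders of $M_1$ and $M_2$, and identify their boundaries by an isometry of $S^3$, which may have either orientation.
\end{proof}

\begin{proposition}\label{prop:s2s2}
There is a metric on $S^2\times S^2$ whose $\sec^\perp$ is quasi-positive.
\end{proposition}

\begin{proof}
View $S^3$ and $S^2$ as the unit quaternions and the unit imaginary quaternions. The unit complex numbers act freely and isometrically on the Riemannian product $S^3\times S^2$ by
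\begin{equation*}
z\cdot(q,x)=(q\bar z,\,zx\bar z).
\end{equation*}
The diffeomorphism $(q,x)\mapsto(q,qx\bar q)$ turns this into the Hopf action on the first factor alone, so the quotient is $S^2\times S^2$. Give it the quotient metric. By O'Neill's formula \cite[Ch.~9]{besse}, the curvature of a plane is at least that of its horizontal lift. It is therefore nonnegative, and it is positive if the lift projects injectively to $TS^3$.

At a point with $x\neq\pm i$, the action field $(\xi,\eta)$ has $\eta\neq0$. The horizontal vectors that project to zero in $TS^3$ are the vectors $(0,Y)$ with $Y\perp\eta$, and these form a line. The lift of every flat plane contains this line. Thus $\sigma$ and $\sigma^\perp$ cannot both be flat, and $\posb$ at this point.
\end{proof}

The standard metrics on $S^4$ and $\C P^2$ have $\sec>0$. Starting from $S^4$ and adding one summand at a time, Propositions~\ref{prop:sum} and~\ref{prop:s2s2} give $\posb$ on every connected sum in Fact~\ref{fact:psc}. Hence (iii) implies (i).

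\begin{remark}
The twist in Proposition~\ref{prop:s2s2} is needed. The product metric on $S^2\times S^2$ has a pair of orthogonal flat planes at every point, so \eqref{eq:conformal}, at a minimum of $u$, shows that no conformal metric has $\posb$; cf.~\cite{costa,chen-zhang}.
\end{remark}

\section{\texorpdfstring{Connected sums with $\Ric>0$}{Connected sums with positive Ricci curvature}}\label{sec:ric}

It remains to prove the implication due to Sha and Yang.

\begin{proposition}\label{prop:ric}
Each connected sum in Fact~\ref{fact:psc} is homeomorphic to a smooth manifold with $\Ric>0$.
\end{proposition}

As observed by Aubin~\cite{aubin} and Ehrlich~\cite{ehrlich}, it suffices to find a metric $g$ with $\Ric\geq0$ everywhere and $\Ric>0$ at one point. Indeed, take a ball $B$ with $\Ric>0$ on its closure, and $v$ as in Lemma~\ref{lem:barrier}. Then
\begin{equation*}
\Ric_{e^{2sv}g}=\Ric_g-s\big(2\Hess v+(\Delta v)g\big)+O(s^2)
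\end{equation*}
is positive definite on both $\overline B$ and $M\setminus B$ for small $s>0$.

We use the standard Ricci formulas for a circle bundle, a special case of \cite[9.36]{besse}. Let $\theta$ be a connection form with curvature $F=d\theta$, and let $\varphi$ be a positive function on the base $(\Omega,k)$. For the metric $k+\varphi^2\theta^2$, with unit vertical vector $e$ and horizontal $X$,
\begin{equation}\label{eq:bundle}
\begin{aligned}
\Ric(e,e)&=-\varphi^{-1}\Delta\varphi+\tfrac12\varphi^2|F|^2,\\
\Ric(e,X)&=\tfrac12\varphi^{-2}\,d^*(\varphi^3F)(X),\\
\Ric(X,X)&=\Ric_k(X,X)-\varphi^{-1}\Hess\varphi(X,X)-\tfrac12\varphi^2|\iota_XF|^2.
\end{aligned}
\end{equation}
The right sides are computed with $k$, and $|F|^2=\sum_{i<j}F_{ij}^2$ in an orthonormal basis.

\begin{proof}[Proof of Proposition~\ref{prop:ric}]
\emph{Step 1: The metric.}
Let $h$ be the unit round metric on $S^3$. If $r$ is the distance to $p\in S^3$, the function $G_p=\frac1{2\pi}(\pi-r)\cot r$ is smooth away from $p$, with $\Delta G_p=1/\pi$, and $G_p-\frac12\cot r$ is smooth near $p$. Choose distinct \emph{poles} $p_1,\dots,p_N$, $N\geq2$, and signs $\varepsilon_j=\pm1$ with sum zero. Then
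\begin{equation*}
U=\textstyle\sum_j\varepsilon_jG_{p_j}
\end{equation*}
is harmonic on $\Omega=S^3\setminus\{p_1,\dots,p_N\}$. The closed form $F=*dU$ has integral $-2\pi\varepsilon_j$ over a small sphere about $p_j$, and these spheres generate $H_2(\Omega)$. So there is a principal circle bundle $P\to\Omega$ with a connection form $\theta$ such that $d\theta=F$.

By mollifying $\max\{2,|s|\}$, fix a smooth convex function $\psi$ with $\psi(s)=2$ for $|s|\leq1$ and $\psi(s)=|s|$ for $|s|\geq3$. Note that $|\psi'|\leq1$. For a large constant $A$, define a metric on $P$ by
\begin{equation}\label{eq:metric}
g=Vh+V^{-1}\theta^2,\qquad V=A+\psi(U).
\end{equation}
We apply \eqref{eq:bundle} with $k=Vh$ and $\varphi=V^{-1/2}$. The form $\varphi^3*_kF=V^{-2}dU$ is closed, so $\Ric(e,X)=0$. The formulas for a conformal change in dimension $3$ give
\begin{align*}
-\varphi^{-1}\Delta_k\varphi&=\tfrac1{2V}\Delta_h\log V,\\
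\Ric_k-\varphi^{-1}\Hess_k\varphi&=2h-\tfrac12(\Delta_h\log V)\,h-\tfrac12(d\log V)^2.
\end{align*}
Also, $|F|_k^2=V^{-2}|dU|_h^2$ and $|\iota_XF|_k^2=V^{-1}\big(|dU|_h^2|X|_h^2-dU(X)^2\big)$. Therefore
\begin{equation}\label{eq:ric}
\Ric(e,e)=\frac\lambda V,\qquad
\Ric(X,X)=(2-\lambda)|X|_h^2+\frac{1-\psi'(U)^2}{2V^2}\,dU(X)^2,
\end{equation}
where, since $U$ is harmonic,
\begin{equation*}
\lambda:=\frac12\Delta_h\log V+\frac{|dU|_h^2}{2V^2}
=\left(\frac{\psi''(U)}{2V}+\frac{1-\psi'(U)^2}{2V^2}\right)|dU|_h^2\geq0.
\end{equation*}
The function $\lambda$ vanishes outside the compact set $\{|U|\leq3\}\subset\Omega$, and is $O(1/A)$ on it. So $\lambda<2$ for large $A$, and $\Ric\geq0$. By Sard's theorem there is a point $x_0$ with $0<|U(x_0)|<1$ and $dU(x_0)\neq0$. There $\lambda>0$, so $\Ric>0$ over $x_0$.

\smallskip\noindent
\emph{Step 2: The poles.}
As in the usual Gibbons--Hawking ansatz, $g$ extends smoothly when one point is added over each $p_j$. To check this, take normal coordinates at $p_j$, with Euclidean metric $h_0$ and radius $r$. Over a punctured ball, $P$ is the Hopf bundle, up to the direction of the action. Its projection is the quadratic Hopf map $\C^2\setminus\{0\}\to\R^3\setminus\{0\}$, normalized so that $r=|z|^2/2$. If $\theta_0$ is the Hopf connection, the Euclidean metric of $\C^2$ is
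\begin{equation*}
g_0=\tfrac1{2r}h_0+2r\,\theta_0^2,
\end{equation*}
and $r\theta_0$ is a smooth form on $\C^2$ that vanishes at $0$. As $d\theta_0=\varepsilon_j*d(\frac12\cot r)$, the closed form $F-d\theta_0$ is smooth across $p_j$. After a gauge transformation we thus have $\theta=\theta_0+\alpha$, with $\alpha$ smooth on the whole ball. Near $p_j$ we have $V=A+\varepsilon_jU$, so $a:=2rV=1+rb$, where $b$ is a smooth function of $z$. Now
\begin{equation*}
g-ag_0=a\,\frac{\sin^2r-r^2}{2r^3}\,(h_0-dr^2)-\frac{2b(1+a)}a\,(r\theta_0)^2+\frac2a\big(2(r\theta_0)\,\alpha+r\alpha^2\big).
\end{equation*}
Each term on the right is smooth in $z$ and vanishes at $z=0$. Hence $g$ is a smooth metric on the closed manifold $M=P\cup\{p_1,\dots,p_N\}$, and $M$ admits $\Ric>0$.

\smallskip\noindent
\emph{Step 3: The spin case.}
Take $N=2n+2$. Since $\Omega$ is simply-connected, $\pi_1(P)$ is generated by a fiber, and a fiber near a pole lies in a $3$-sphere in $P$. So $P$ and $M$ are simply-connected. As a principal circle bundle over a parallelizable manifold, $P$ is parallelizable. Removing points from a $4$-manifold does not change $H^2(\,\cdot\,;\mathbb Z_2)$, so $M$ is spin. Finally, $\chi(M)=\chi(P)+N=N$, so $b_2(M)=2n$. As $M$ admits $\scal>0$, Fact~\ref{fact:psc} shows that it is homeomorphic to $\evensum$.

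\smallskip\noindent
\emph{Step 4: The non-spin case.}
Put $m$ positive and $n$ negative poles in the interior of a hemisphere $D\subset S^3$, and give their mirror images the opposite signs. Then $U$ is odd under reflection in the equator $\partial D$, the form $F$ is invariant, and we may take $x_0$ in the interior of $D$. Let $M'$ be the part of $M$ over $D$, with each fiber over $\partial D$ collapsed to a point.

With a single pole in $D$, this is a $4$-ball whose boundary Hopf circles are collapsed, that is, $\C P^2$ or $\overline{\C P}{}^2$ according to the sign. In general, cut $D$ along disjoint properly embedded disks into balls with one pole each. The preimage in $M'$ of each disk is a $3$-sphere, and capping it with a $4$-ball amounts to attaching to the disk a half-ball without poles. Hence $M'=\oddsum$.

We need only change $g$ near $\partial D$. Write $h=dt^2+\cos^2t\,g_{S^2}$, with $D=\{t\geq0\}$. Both $U$ and $\iota_{\partial_t}F$ vanish at $t=0$. Choose $\delta>0$, independent of $A$, so that the collar $\{0\leq t\leq\delta\}$ misses $x_0$ and the poles, and so that $|U|<1$ and $|\iota_{\partial_t}F|_h\leq\frac23$ on it. There $V=A+2$ is constant, and $g=V(h+V^{-2}\theta^2)$. For $A$ large we have $1/V<\delta$, so there is a smooth concave function $f$ on $[0,\delta]$ with $f=t$ near $0$ and $f=1/V$ near $\delta$. It satisfies $0\leq f'\leq1$ and $f\leq\min\{t,1/V\}$. Over the collar, replace $g$ by
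\begin{equation*}
V\big(h+f(t)^2\theta^2\big).
\end{equation*}

This metric is smooth on $M'$. Indeed, parallel transport along the $t$-lines gives $\theta=\theta_1+\beta_t$, where $\theta_1$ is the restriction of $\theta$ to $P|_{\partial D}$ and $\beta_t=\int_0^t\iota_{\partial_t}F\,dt$. The forms $\beta_t$ on $\partial D$ are even in $t$, by the symmetry of $F$. Over the collar, $M'$ is the disk bundle associated with $P|_{\partial D}$, and $t$ is the radius in its fibers. On this bundle $dt^2+t^2\theta_1^2+\cos^2t\,g_{S^2}$ is a smooth metric. The remaining terms $2(t^2\theta_1)\beta_t+t^2\beta_t^2$ are smooth and vanish at $t=0$.

To compute the Ricci tensor for $t>0$, discard the constant factor $V$ and use \eqref{eq:bundle} with $k=h$ and $\varphi=f$. We have $d^*F=0$ and
\begin{equation*}
\Hess f=f''\,dt^2-f'\tan t\,(h-dt^2)\leq0.
\end{equation*}
Hence, for $A$ large,
\begin{align*}
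\Ric(e,e)&\geq 2f'\tan t/f\geq(f')^2,\\
|\Ric(e,X)|&=\tfrac32f'\,|F(\partial_t,X)|\leq f'|X|,\\
\Ric(X,X)&\geq\big(2-\tfrac12V^{-2}|F|^2\big)|X|^2\geq|X|^2.
\end{align*}
It follows that $\Ric(se+X,se+X)\geq(f'|s|-|X|)^2\geq0$ for all $s\in\R$. So $M'$ has $\Ric\geq0$ everywhere and $\Ric>0$ over $x_0$, as required.
\end{proof}

By Fact~\ref{fact:psc} and Proposition~\ref{prop:ric}, (iii) implies (ii), and the Theorem is proved.

\end{document}
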